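\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=1in,right=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defin}[equation]{Definition}
\def\Z{\mathbb Z}
\def\zt{\mathbb Z_2}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\cA{\mathcal A}
\def\cR{\mathcal R}
\def\cI{\mathcal I}
\def\cP{\mathcal P}
\def\bi{\mathbf i}
\def\bj{\mathbf j}
\def\bk{\mathbf k}
\def\ot{\otimes}
\def\eps{\varepsilon}
\def\sq{\operatorname{Sq}}
\def\red{\mathrm{red}}

\begin{document}

\title[The connective $KO$-theory of $K(\zt,n)$]
{The connective $KO$-theory of the Eilenberg-MacLane spaces $K(\zt,n)$: a tensor decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ we split the $ko$-module $ko\wedge K(\Z/2,n)$ into mod 2 Eilenberg-MacLane spectra and smash products of finite modules which do not depend on $n$. Up to suspension and a twist by the Joker, each factor is either a summand of $ko\wedge K(\Z/2,2)$ or the dual of a segment of the Adams tower of $ko$. There is a similar splitting for $ku$. As an application, the exponent of the Spin bordism of $K(\Z/2,n)$ through dimension $i$ grows linearly with $i$.
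\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\zt=\Z/2$, $K_n=K(\zt,n)$, $H$ is the mod 2 Eilenberg-MacLane spectrum, and spectra are localized at 2. By \cite{ABP}, the groups $ko_*(K_n)$ are the main ingredient in the bordism of Spin manifolds equipped with a mod 2 cohomology class, and they were studied for this reason in \cite{W}, \cite{DW1}, and \cite{D2}. When $n\ge2$, the periodic $K$-theory of $K_n$ is that of a point (\cite{AH}). For $n=2$, Davis and Wilson computed the $ku$-groups in \cite{DW2} and the $E_2$ page of the Adams spectral sequence (ASS) for $ko$ in \cite{DW3}, and Davis found the differentials and extensions in \cite{D1}. For $n>2$ the groups in the literature are confined to a range of dimensions.

Cartan (\cite{C}) determined the integral homology of Eilenberg-MacLane spaces by writing their chain complexes as tensor products of a few elementary complexes. We prove a theorem of the same kind for $ko\wedge K_n$ and $ku\wedge K_n$, for all $n\ge2$. Write $\ot$ for the smash product over $ko$, and $\sim$ for equivalence up to wedges of suspensions of $H$. Our main result, Theorem \ref{main}, says that
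$$ko\wedge K_{n+}\ \sim\ \bigotimes_x\ \bigvee_{k\ \mathrm{even}}W_k(|x|).$$
Here $x$ ranges over the Milnor basis elements $\sq(a_1,a_2,\ldots)\iota_n$ with $a_1$ and $a_2$ even and $\sum a_i\le n-2$. The $ko$-modules $W_k(d)$ do not depend on $n$. We have $W_0(d)=ko$, and $\pi_*W_k(d)$ is finite for $k>0$. Since this is a splitting of spectra, it respects all differentials and extensions in the ASS.

The factors come in just two families, because replacing $d$ by $d+2$ only suspends $W_k(d)$ and perhaps tensors it with the Joker (Proposition \ref{period}). The $W_k(2)$ are summands of $ko\wedge K_2$, and together their homotopy groups are the ones found in \cite{D1}. For odd $d$, $W_k(d)$ is dual to an explicit segment of the Adams tower of $ko$ or of the Joker (Theorem \ref{odd}). Thus the splitting for $n=2$ determines the homotopy type of $ko\wedge K_n$ for every $n$.

We do not tabulate the homotopy groups of the individual tensor products, each of which is a finite calculation. Even without this, the splitting gives information in all dimensions. For example, if $s\ge2$ and $m=2\lfloor n/2\rfloor$, the first element of order $2^{s+1}$ in the reduced Spin bordism of $K_n$ has dimension between $2^sm-3$ and $2^sm+2s+5$ (Theorem \ref{spin}).

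The factors are cut out of the extended powers of the $ku$-module $H$ by a self-map built from the transfer (Sections \ref{primsec} and \ref{Ysec}). Kuhn (\cite{Ku}) analyzed such transfer composites through their effect on primitives, and splitting by telescopes of coalgebra maps is familiar from \cite{SW}. Our whole construction commutes with complex conjugation, and Section \ref{realsec} shows how it then descends to $ko$. Conjugation was used to study the $ko$-theory of finite groups in \cite{BG} and \cite{Ri}.

\section{Real modules}\label{realsec}
Let $E$ be $ko$ or $ku$. Let $B$ be, respectively, the subalgebra $A_1$ of the Steenrod algebra generated by $\sq^1$ and $\sq^2$, or the exterior algebra $E_1$ on $Q_0$ and $Q_1$. For $E$-modules we write $\ot$ for $\wedge_E$ and $X^*$ for $F_E(X,E)$. A module has {\it finite type} if it is bounded below with finitely generated homotopy groups, and is {\it finite} if it has finitely many cells. The module $H$ is finite, with $H^*\simeq\Sigma^{-6}H$ over $ko$ and $H^*\simeq\Sigma^{-4}H$ over $ku$.

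Put $h^iX=\pi_{-i}(H\ot X)$. ``Degree'' refers to this cohomological grading, and ``dimension'' to its negative. The functor $h$ takes values in left $B$-modules, preserves tensor products, and detects equivalences between modules of finite type. For a space $K$ we have $hF(K_+,E)=H^*K$. Let $M_d$ be the $ku$-module $\Sigma^{-d}H^*$, and let $M_d'$ be its analogue over $ko$. These modules corepresent $h^d$, and $h$ of either is free on one class $x$ of degree $d$.

Call $X$ {\it trivial} if it is a wedge of suspensions of $H$, and {\it reduced} if $hX$ has no free summand. Maps to or from a suspension of $H$ correspond bijectively to $B$-homomorphisms on $h$. So if $X$ has finite type, every splitting of $hX$ with one summand free is realized, and $X$ is the wedge of a reduced module $X^\red$ and a trivial one. A {\it stable equivalence} is a map which induces an isomorphism on the Margolis homology of $h$, that is, on $Q_0$- and $Q_1$-homology. Between modules of finite type, such a map induces an equivalence of reduced parts; apply \cite[14.11 and 19.6]{Mar} to the dual $B$-modules. We write $X\sim Y$ if $X^\red\simeq Y^\red$.

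\begin{lem}\label{conn} If $X$ is a reduced $ko$-module of finite type whose Margolis homology lies in dimensions $\ge m$, then $\pi_iX=0$ for $i<m-3$.\end{lem}
\begin{proof} Otherwise the dual of $hX$ has a bottom class $b\ne0$ in a degree $i\le m-4$. In this module $Q_0$ is injective in degree $i$ and $Q_1$ is injective in degrees $\le i+2$. Hence $Q_0Q_1=\sq^2\sq^2$ is injective in degree $i$. Therefore $\sq^2b\ne0$, and so $\sq^2\sq^3b=Q_1\sq^2b\ne0$. If $Q_1\sq^3b=0$, then $\sq^3b=Q_1b'$, and applying $Q_0$ gives $b'=0$, a contradiction. So the top class $Q_1\sq^3$ of $A_1$ is nonzero on $b$, and $b$ generates a free summand.\end{proof}

Let $G$ be the group of order 2, acting on the $E_\infty$ $ko$-algebra $ku$ by conjugation. A {\it Real module} is a $ku$-module in the category of spectra with (Borel) $G$-action. Equivalences, limits, colimits, tensor products, and the extended powers $D_kX=(X^{\ot k})_{hS_k}$ are all determined on underlying $ku$-modules. Examples are $F(K_+,ku)$, the complexification $X_\C=ku\wedge_{ko}X$ of a $ko$-module, and $H$ with trivial action. Any Real module whose only homotopy group is a $\zt$ is a suspension of $H$.

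We say that a Real module $X$ is {\it untwisted} if the $H$-module $H\ot X$ is equivariantly equivalent to one with trivial action. This holds if and only if $\pi_*(H\ot X)^{hG}\to hX$ is onto, as one sees by lifting a basis.

\begin{lem}\label{untw}
\begin{enumerate}
\item The Real modules $F(K_+,ku)$, $X_\C$, and $H$ are untwisted. The property is preserved by tensor products, extended powers, retracts, and duals of finite modules.
\item If $X$ is untwisted, every $ku$-module map between $X$ and a suspension of $H$, in either direction, underlies a Real map.
\end{enumerate}\end{lem}
\begin{proof} In the first two examples, tensoring with $H$ gives $F(K_+,H)$ and $H\wedge_{ko}X$ with trivial action. For the third, the equivariant map $H\wedge_{ko}H\to H\wedge_{ku}H$ is onto in homotopy, being dual to $E_1\subset A_1$. The closure properties hold because $H\ot-$ is symmetric monoidal and preserves colimits.

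Real maps $M_d\to X$ are elements of $\pi_{-d}(H\ot X)^{hG}$, and Real maps $X\to\Sigma^iH$ are equivariant $H$-module maps $H\ot X\to\Sigma^iH$. This gives (2).\end{proof}

Hence everything said above about free summands, reduced parts, and $\sim$ holds for untwisted Real modules of finite type. The next lemma carries such statements back to $ko$.

\begin{lem}\label{descent} Let $X$ be a $ko$-module.
\begin{enumerate}
\item If $Z$ is a finite $ko$-module, every Real map $X_\C\to Z_\C$ has the same effect on Margolis homology as some $ko$-module map $X\to Z$.
\item Suppose that $X$ is bounded below with each $\pi_iX$ finite, and that $Y$ is a Real retract of $X_\C$ with $\pi_*Y$ finite. Then $Y\sim V_\C$ for a reduced retract $V$ of a Postnikov section of $X$.
\end{enumerate}\end{lem}
\begin{proof} Let $R=ku^{hG}$. We first check that $R\simeq ko\vee\Phi$ as a $ko$-module, with $\Phi$ trivial (compare \cite{BG}). By the homotopy fixed point spectral sequence, $ko$ is the connective cover of $R$, and the remaining homotopy is a $\zt$ in each dimension $-4i$, $i\ge1$. Thus $R$ is built from $ko$ by attaching copies of $H$. The Poincar\'e series of $hR$, by dimension, is therefore at most
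$$1+(1+q+q^2+q^3)(1+q^3)\sum_{i\ge1}q^{-4i}=(1+q^2)\sum_{i\ge0}q^{-i}.$$
On the other hand $hR=\pi_*(H_\C)^{hG}$, and $H_\C\simeq H\vee\Sigma^2H$ as a Real module by Lemma \ref{untw}. So equality holds. The attaching maps are then zero on $h$, and hence null.

A Real map $g:X_\C\to Z_\C$ is adjoint to a $ko$-module map
$$(g_0,g_1):X\to(Z_\C)^{hG}=R\ot Z=Z\vee(\Phi\ot Z).$$
The difference $g-(g_0)_\C$ factors through $(\Phi\ot Z)_\C$, which has no Margolis homology. This proves (1).

In (2), the retraction $X_\C\to Y$ factors through $Z_\C$ for a sufficiently high Postnikov section $Z$ of $X$. The module $Z$ is finite, and $Y$ is a retract of $Z_\C$. Apply (1) to the resulting idempotent to get a self-map of $Z$. Since $[Z,Z]$ is finite, a power of this map is idempotent. Let $V$ be the reduced part of its image. Then $Y\to Z_\C\to V_\C$ is a stable equivalence.\end{proof}

\section{The primitives in $H^*K_n$}\label{primsec}
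Let $n\ge2$. The primitives $\cP_n\subset H^*K_n$ form the free unstable module on $\iota_n$, and the products of distinct elements of a basis of $\cP_n$ form a basis of $H^*K_n$. We use the Milnor basis
$$[a]=[a_0,a_1,a_2,\ldots]=\sq(a_1,a_2,\ldots)\iota_n,\qquad a_i\ge0,\quad \textstyle\sum a_i=n.$$
The class $[a]$ has degree $\sum a_i2^i$. Under the usual embedding of $\cP_n$ in $H^*((RP^\infty)^n)$, it is the monomial symmetric polynomial with $a_i$ exponents equal to $2^i$. Write $\sq_jv=\sq^{|v|-j}v$. From the embedding one reads off
\begin{gather}
Q_0[a]=(a_1+1)[a_0-1,a_1+1,a_2,\ldots],\quad Q_1[a]=(a_2+1)[a_0-1,a_1,a_2+1,\ldots],\label{Qa}\\
\sq_j[a]=\sum_c\prod_{i\ge1}\binom{b_i}{c_i}\,[b],\qquad b_0=c_0,\quad b_i=a_{i-1}-c_{i-1}+c_i.\label{Sqa}
\end{gather}
Symbols with a negative entry are zero. The sum is over $0\le c_i\le a_i$ with $\sum c_i2^i=j$; here $c_i$ counts the exponents $2^i$ which are not doubled. In particular $\sq_0[a]=[0,a_0,a_1,\ldots]$ and $\sq_1[a]=[1,a_0-1,a_1,\ldots]$.

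\begin{defin}\label{root} A {\em root} of $K_n$ is a class $[a]$ with $a_0\ge2$ and with $a_1$ and $a_2$ even.\end{defin}

Given any class $x$, let $y$ be whichever of $x$ and $Q_1x$ has even degree, and let $u$ be the other one. Put $t=Q_0y$, $z=Q_0u$, and $u_i=(\sq_1)^iu$. The {\it tree} of $x$ consists of the classes
\begin{equation}\label{tree}t,\qquad y^{2^j},\qquad z^{2^j},\qquad u_i^{2^j}\qquad(i,j\ge0),\end{equation}
to which we assign {\it length} $0$, $j$, $j$, and $i+j$, respectively.

Let $\overline c\in\{0,1\}$ denote the parity of $c$, and put
$$\lambda_s[a]=a_0+\cdots+a_s+\overline{a_{s+1}}+\overline{a_{s+2}}.$$
This is nondecreasing in $s$ and eventually equals $n$. The {\it height} of $[a]$ is the least $s\ge0$ with $\lambda_s[a]\ge2$.

\begin{lem}\label{basis}
\begin{enumerate}
\item Each $[a]$ occurs exactly once among the trees of the roots, and its length equals its height. If this is positive, $[a_0+a_1,a_2,\ldots]$ is in the same tree.
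\item $Q_0$ and $Q_1$ preserve height, and $\sq_j$ raises it by at most $1$.
\end{enumerate}\end{lem}
\begin{proof} Call $(\overline{a_0},\overline{a_1})$ the type of $[a]$. By (\ref{Qa}), the elements of height 0 are the classes $y$, $u$, $z$, $t$ of the roots, which have types $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$. An element has positive height in exactly two cases.
\begin{itemize}
\item We have $a_0=0$, and $a_1$ and $a_2$ are not both odd. Equivalently, $[a]$ is $\sq_0$ of an element whose type is not $(1,1)$. Then $[a]$ has type $(0,0)$ or $(0,1)$.
\item We have $a_0=1$, and $a_1$ and $a_2$ are even. Equivalently, $[a]$ is $\sq_1$ of an element of type $(1,0)$. Then $[a]$ also has type $(1,0)$.
\end{itemize}
In both cases the element operated on is $[a_0+a_1,a_2,\ldots]$, whose height is one less. Now (1) follows by induction on height.

By (\ref{Qa}), $Q_0$ and $Q_1$ preserve each $\lambda_s$. A term of (\ref{Sqa}) with odd coefficient has $\overline{b_i}=\overline{a_{i-1}-c_{i-1}}+\overline{c_i}$, so
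$$\lambda_{s+1}[b]=a_0+\cdots+a_s+\bigl(c_{s+1}+\overline{a_{s+1}-c_{s+1}}\bigr)+\bigl(\overline{c_{s+2}}+\overline{a_{s+2}-c_{s+2}}\bigr)+\overline{c_{s+3}}\ge\lambda_s[a].\qedhere$$
\end{proof}

\section{The summands $Y_k(d)$}\label{Ysec}
Fix $d\ge2$ and regard $M=M_d$ as a Real module. Let $\PP M=\bigvee_{k\ge0}D_kM$ be the free $E_\infty$ algebra on $M$; we call $k$ the {\it weight}. In this section we split off from $\PP M$ a summand whose primitives are spanned by the tree of the generator $x$.

We recall the homology of extended powers from \cite[III.1 and IX.2]{BMMS} and \cite[Section 2]{KM}. The transfers $D_{i+j}M\to D_iM\ot D_jM$ make $\cA=h\PP M$ a bicommutative Hopf algebra. It is finite dimensional in each weight and degree, and it depends functorially on the vector space $N=hM=\langle y,u,z,t\rangle$. Write $\sq_j$ for the lower-indexed Dyer-Lashof operation, so that $|\sq_jv|=2|v|-j$, $\sq_0v=v^2$, and $\sq_j=0$ for $j<0$. On the cohomology of a space this agrees with our earlier notation. The primitives of $\cA$ are $\cR=\bigoplus_{s\ge0}\cR_s$, where $\cR_s=\cR_s(N)$ has weight $2^s$ and basis
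$$\sq_\bj v=\sq_{j_1}\cdots\sq_{j_s}v,\qquad 0\le j_1\le\cdots\le j_s,\quad v\in\{y,u,z,t\}.$$
The algebra $\cA$ is polynomial on those basis elements which are not squares.

The action map $ku\wedge M\to M$ is onto on $h$, so $\cA$ is a quotient of the mod 2 homology of an $E_\infty$ ring spectrum, and the Nishida relations hold. The same is true over $ko$, where the third formula below also makes sense:
\begin{align}
Q_0\sq_jv&=(|v|-j+1)\sq_{j-1}v,\notag\\
Q_1\sq_jv&=(|v|-j+1)\sq_{j-3}v+\sq_{j-1}Q_0v,\label{nish}\\
\sq^2\sq_jv&=\tbinom{|v|-j-1}2\sq_{j-2}v+\sq_j\sq^1v.\notag
\end{align}
Let $T\subset\cR$ be the span of the tree (\ref{tree}) of $x$. Then $T_1=T\cap\cR_1=\langle y^2,z^2,u^2,u_1\rangle$ is an $E_1$-submodule.

\begin{lem}\label{F} There is a splitting of $E_1$-modules $\cR_1=T_1\oplus F$ such that $F$ is free, and such that the subspace $\cI\subset\cR$ generated by $F$ under the $\sq_j$ satisfies $\cI\cap T=0$.\end{lem}
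\begin{proof} The class $\iota_d$ gives an $E_\infty$ map $\PP M\to F(K_{d+},ku)$, and hence a map $\cR\to\cP_d$ commuting with all the operations. Let $\cP^s\subset\cP_d$ be spanned by the elements of height $\le s$. By Lemma \ref{basis}, we obtain $E_1$-homomorphisms $\theta:\cR_s\to\cP^s/\cP^{s-1}$ such that $\theta$ is injective on $T$ and $\ker\theta$ is closed under the $\sq_j$. Let $F=\cR_1\cap\ker\theta$. Then $\cI\subset\ker\theta$, so $\cI\cap T=0$.

The image of $N$ is spanned by the $[a]$ with $a_1,a_2\le1$ and $a_i=0$ for $i>2$. For such $[a]$, every term $[b]$ of (\ref{Sqa}) has $b_2,b_3\le1$ and $b_i=0$ for $i>3$, since $b_2=2$ would give the coefficient $\binom21$. So $[b_0+b_1,b_2,\ldots]$ is in the image of $N$. If $[b]$ has height 1, it is therefore in the tree of $\iota_d$. Thus $\theta(\cR_1)=\theta(T_1)$, and $\cR_1=T_1\oplus F$.

Let $v\in\{y,u\}$, and let $j\ge2$ have the parity of $|v|$. By (\ref{nish}), applying $1$, $Q_0$, $Q_1$, and $Q_1Q_0$ to $\sq_jv$ gives
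$$\sq_jv,\qquad\sq_{j-1}v,\qquad\sq_{j-1}Q_0v+\sq_{j-3}v,\qquad\sq_{j-2}Q_0v.$$
As $v$ and $j$ vary, these form a basis of $\cR_1/T_1$. Hence $F$ is free.\end{proof}

Free $E_1$-modules are injective, so the projection $\cR_1\to F$ extends to a projection $hD_2M\to F$. By Lemma \ref{untw}, this is induced by a Real self-map $e$ of $D_2M$. The basis elements $\sq_jv\notin T_1$ with $j\le1$ lie in degrees where $T_1$ is zero, so they belong to $F$. In particular $t^2\in F$. For every basis element $\sq_jv\notin T_1$ we conclude that
\begin{equation}\label{etri}e(\sq_jv)=\sq_jv+(\text{terms }\sq_iv'\text{ with }i<j).\end{equation}

Define a Real self-map $\phi$ of $\PP M$ to be zero in odd weights and, in weight $2k$, the composite
$$D_{2k}M\xrightarrow{\ \tau\ }D_kD_2M\xrightarrow{\ D_ke\ }D_kD_2M\xrightarrow{\ \mu\ }D_{2k}M.$$
Here $\tau$ and $\mu$ are the transfer and the natural map for the subgroup $S_2\wr S_k\subset S_{2k}$. By transitivity of the transfer, $\tau:\PP M\to\PP D_2M$ preserves coproducts. The map $\mu\circ\PP e$ is $E_\infty$, and on $h$ it sends $hD_2M$ to primitives. Hence $\phi$ induces a coalgebra endomorphism of $\cA$. Its image lies in the subalgebra generated by $\cI$, and $\phi(\cR)\subset\cI$.

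\begin{lem}\label{square} For any graded vector space $N$ and any $w\in\cR_s(N)$ with $s\ge1$, we have $\tau(w)\in\cR_{s-1}(\cR_1N)$ and $\tau(w^2)=\tau(w)^2$.\end{lem}
\begin{proof} By additivity and naturality we may assume that $N$ is one-dimensional. Then all of weight 2 is $\cR_1N$, and the first claim holds because $\tau$ preserves primitives.

For the second, regard $w$ as a class in $H_*(S_m)$, where $m=2^s$. Then $w^2$ is the image of $w\ot w$ under $S_m\times S_m\subset S_{2m}$. The double coset formula for $\tau(w^2)$ has one term for each orbit of $S_m\times S_m$ on the partitions of $2m$ letters into pairs, and this term factors through the transfer to the stabilizer. An orbit is determined by the number $c$ of pairs which meet both blocks of $m$ letters.

The term with $c=0$ is $\tau(w)^2$. If $0<c<m$, the stabilizer lies in $(S_c\times S_{m-c})\times S_m$, and the term vanishes since $w$ is primitive. If $c=m$, the stabilizer is the diagonal $S_m$. This is a retract of $S_m\times S_m$ of even index. The inclusion is therefore injective in homology and annihilates the image of the transfer, so the transfer is zero.\end{proof}

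\begin{lem}\label{phi} We have $\cR=T\oplus\cI$. The map $\phi$ is zero on $T$ and unipotent on $\cI$ in each weight and degree.\end{lem}
\begin{proof} Order the sequences $\bj$ of length $s$ lexicographically. We claim that
\begin{equation}\label{tri}\phi(\sq_\bj v)=\delta\,\sq_\bj v+(\text{basis elements }\sq_\bi v'\text{ with }\bi<\bj),\end{equation}
where $\delta=0$ if $\sq_\bj v$ is in the tree and $\delta=1$ otherwise. This is clear for $s=0$, and follows from (\ref{etri}) for $s=1$. For $s\ge2$, write $\sq_\bj v=\sq_jw$ with $j=j_1$. Note that $\sq_jw$ is in the tree if and only if $w$ is, since both conditions say that $\sq_{j_s}v\in T_1$.

Let $\sigma$ be induced by the suspension map $\Sigma D_kM\to D_k\Sigma M$, or by its analogue $\Sigma D_kD_2M\to D_kD_2\Sigma M$. These maps come from the equivariant diagonal of $S^1$, so $\sigma$ commutes with $\tau$ and $\mu$. It lowers the index of every operation $\sq_i$ by 1. By Lemma \ref{square},
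$$\sigma^j\tau(\sq_jw)=\tau\bigl((\sigma^jw)^2\bigr)=(\sigma^j\tau w)^2=\sigma^j\sq_j\tau(w).$$
So $\tau(\sq_jw)-\sq_j\tau(w)$ lies in the kernel of $\sigma^j$ on $\cR_{s-1}(\cR_1N)$. This kernel is spanned by the basis elements $\sq_\bi\{\sq_lv'\}$ with $i_1<j$ or $l<j$. It is preserved by $\PP e$, because $e$ does not raise $l$. Next, $\mu$ carries it into the kernel of $\sigma^j$ on $\cR_s$, which is spanned by the basis elements with first index $<j$. Modulo these elements, then, $\phi(\sq_jw)=\sq_j\phi(w)$.

Now apply $\sq_j$ to the formula (\ref{tri}) for $\phi(w)$, which holds by induction. A lower term $\sq_\bi v'$ with $i_1\ge j$ gives a basis element below $\bj$. One with $i_1<j$ gives an element killed by $\sigma^j$. This proves (\ref{tri}).

No sequence lies below those of $t$, $y^{2^j}$, $z^{2^j}$, and $u^{2^j}$. For $i\ge1$, any basis element below $u_i^{2^j}$ is a $2^{j+1}$-th power, whereas the degree of $u_i^{2^j}$ is an odd multiple of $2^j$. Hence $\phi(T)=0$. By (\ref{tri}), $\phi$ is unipotent on $\cR/T$. Since $\phi(\cR)\subset\cI$ and $\cI\cap T=0$, the lemma follows.\end{proof}

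\begin{thm}\label{Y} There are Real retracts $Y_k(d)$ of $D_kM_d$ with the following properties, where $Y(d)=\bigvee_kY_k(d)$.
\begin{enumerate}
\item The image of $hY(d)$ in $\cA$ is a subcoalgebra with primitives $T$.
\item The kernel of the projection $\cA\to hY(d)$ is the ideal $(\cI)$. Thus, as $E_1$-modules,
$$hY(d)\cong\cA/(\cI)=\zt[t]/(t^2)\ot\zt[y,z,u_0,u_1,\ldots].$$
\item $Y_0(d)=ku$. For $k>0$, both $Y_k(d)$ and $\pi_*Y_k(d)$ are finite. For odd $k$, $Y_k(d)$ is trivial.
\end{enumerate}\end{thm}
\begin{proof} The product and coproduct define a convolution $*$ on weight-preserving Real self-maps of $\PP M$. Since $\phi$ is the identity in weight 0, we can solve $f*\phi=\mathrm{id}$ by induction on weight. On $\cA$ we have $f=\mathrm{id}*\chi\phi$, where $\chi$ is the antipode. This is a coalgebra map, and it equals $1-\phi$ on primitives. So it is the identity on $T$ and nilpotent on $\cI$, in each weight and degree.

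Filter $\cA$ by the kernels of the iterated reduced coproducts. The $m$th quotient is the exterior power $\Lambda^m\cR$, and a coalgebra endomorphism acts on it through its action on $\cR$. Hence $\cA=\cA'\oplus\cA''$, where $f$ is unipotent on $\cA'$ and nilpotent on $\cA''$, and $\cA'$ has the Poincar\'e series of the exterior algebra $\Lambda T$. Being the intersection of the images of the powers of $f$, $\cA'$ is a subcoalgebra, and its primitives are $T$.

Let $Y_k(d)$ be the telescope of $f$ on $D_kM$. For $k>0$ the homotopy groups of $D_kM$ are finite, so the telescopes of $f$ and of $1-f$ have finite type. The map from $D_kM$ to their wedge is an isomorphism on $h$, and so is an equivalence. This makes $Y_k(d)$ a retract and proves (1).

The subspace $\cI$ is closed under squaring, is complementary to $T$, and contains $t^2$. So $\cA/(\cI)$ is as stated, and it too has the Poincar\'e series of $\Lambda T$. Let $p$ be the quotient map. Since $p\phi$ is zero in positive weight, $f*\phi=\mathrm{id}$ gives $pf=p$. Thus $p$ kills $\cA''$, and (2) follows by counting.

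By (2), $hY_k(d)$ is finite dimensional, so $Y_k(d)$ is finite. For $k>0$ it vanishes when 2 or the Bott class is inverted, because $M$ does. So its homotopy is finite. For odd $k$, the transfer makes $D_kM$ a retract of the trivial module $M\ot D_{k-1}M$.\end{proof}

\section{Tensor products}\label{tensec}
Let $\bk$ range over the finitely supported functions $x\mapsto k(x)$ from the roots of $K_n$ to the nonnegative integers.

\begin{thm}\label{kuthm} For $n\ge2$ there is an equivalence of Real modules
$$ku\wedge K_{n+}\simeq\bigvee_\bk\ \bigotimes_xY_{k(x)}(|x|)^*.$$\end{thm}
\begin{proof} By Lemma \ref{untw}, each root $x$ is represented by a Real map $M_{|x|}\to F(K_{n+},ku)$. Extend this to an $E_\infty$ map on $\PP M_{|x|}$ and restrict to $Y(|x|)$. Multiplying these maps together gives Real maps
$$Y_\bk=\bigotimes_xY_{k(x)}(|x|)\to F(K_{n+},ku).$$
On $h$ their sum is a coalgebra map $\bigotimes_xhY(|x|)\to H^*K_n$. By Theorem \ref{Y}(1) and Lemma \ref{basis}(1), it is bijective on primitives, and hence injective. Each side has the Poincar\'e series of the exterior algebra on its primitives, so the map is an isomorphism.

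In particular, the connectivities of the $Y_\bk^*$ tend to infinity, so their wedge is also their product. The adjoint maps $ku\wedge K_{n+}\to Y_\bk^*$ together induce the dual isomorphism on $h$, and give the equivalence.\end{proof}

By Lemma \ref{untw}, $M_d$ is a Real retract of $(M_d')_\C$, by maps preserving the generator $x$. So $Y_k(d)$ is a retract of $(D_kM_d')_\C$, where the extended power is taken over $ko$.

\begin{defin}\label{W} For $k>0$, let $V_k(d)$ be the reduced $ko$-module with $V_k(d)_\C\sim Y_k(d)$ provided by Lemma \ref{descent}(2), and let $W_k(d)=V_k(d)^*$. Let $W_0(d)=ko$.\end{defin}

For $k>0$ the module $W_k(d)$ has finite homotopy, and it is zero if $k$ is odd. We can now prove the main theorem.

\begin{thm}\label{main} For $n\ge2$ there is an equivalence of $ko$-modules
$$ko\wedge K_{n+}\simeq\Phi_n\vee\bigvee_\bk W_\bk,\qquad W_\bk=\Bigl(\bigotimes_xW_{k(x)}(|x|)\Bigr)^{\red},$$
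where $\Phi_n$ is trivial and $\bk$ ranges over the functions with even values. The homotopy of $W_\bk$ vanishes below dimension
\begin{equation}\label{bottom}\sum_x2k(x)\lfloor|x|/2\rfloor-3.\end{equation}\end{thm}
\begin{proof} The class $u_i$ has weight $2^i$ and degree $2^i(|u|-1)+1$. So, by Theorem \ref{Y}(2), $hY_k(d)$ lies in degrees $\ge2k\lfloor d/2\rfloor$. Lemma \ref{conn} now gives (\ref{bottom}). In particular, the wedge of the $W_\bk$ is their product.

Compose the projection $ku\wedge K_{n+}\to Y_\bk^*$ with a Real stable equivalence $Y_\bk^*\to(W_\bk)_\C$. By Lemma \ref{descent}(1), some map $ko\wedge K_{n+}\to W_\bk$ has the same effect on Margolis homology. By Theorem \ref{kuthm}, these maps together form a stable equivalence.\end{proof}

Applying $F_{ko}(-,ko)$ gives the corresponding splitting for $ko^*(K_n)$. Since $\iota_2$ is the only root of $K_2$, the case $n=2$ says that $\bigvee_kW_k(2)$ is the reduced part of $ko\wedge K_{2+}$.

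Write $X\langle i\rangle$ for the $(i-1)$-connected cover of $X$. The {\it Joker} is the $ko$-module $J=\Sigma^{-4}ko\langle2\rangle$. It has $hJ=\Sigma^{-2}A_1/A_1\sq^3$, which as an $E_1$-module is the sum of a free module and a $\zt$ in degree 0. We have $J\ot J\sim ko$ (\cite{AP}), and we write $J^i$ for the tensor powers of $J$.

\begin{prop}\label{period} For even $k$ and $d\ge2$, $W_k(d+2)\sim\Sigma^{2k}J^{k/2}\ot W_k(d)$.\end{prop}
\begin{proof} Let $L$ be the Real module $ku\langle2\rangle$. The map $L^{\ot k}\to ku^{\ot k}=ku$ identifies $L^{\ot k}$ with $ku\langle2k\rangle$, on which $S_k$ acts trivially. Since $M_d\simeq L\ot M_{d+2}$, we obtain Real equivalences $D_kM_d\simeq L^{\ot k}\ot D_kM_{d+2}$. On $h$ they are the mod 2 Thom isomorphisms, which preserve the Hopf algebra structure and the $\sq_j$, and hence $T$. The composites
$$Y_k(d)\to D_kM_d\simeq L^{\ot k}\ot D_kM_{d+2}\to L^{\ot k}\ot Y_k(d+2)$$
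therefore induce a coalgebra map which is injective on primitives. By counting, they are equivalences.

The reduced part of $ko\langle2\rangle_\C$ has underlying $ku$-module $\Sigma^4ku$. Its map to $ko_\C=ku$ becomes an equivalence when the Bott class is inverted, and so identifies it with $ku\langle4\rangle$. Thus $L^{\ot2}\sim(\Sigma^4J)_\C$. Now dualize and apply Lemma \ref{descent}(1).\end{proof}

Let $\nu(k)$ be the exponent of 2 in $k$.

\begin{prop}\label{exp} For $k>0$, the identity map of $W_k(d)$ is annihilated by $2^{\nu(k)+1}$.\end{prop}
\begin{proof} It suffices to prove this for $D_kM_d'$. By the transfer to a Sylow 2-subgroup, this is a retract of a tensor product in which one factor is the $\nu(k)$-fold iterate $D_2\cdots D_2M_d'$. Since 2 annihilates $M_d'$, we need only show that if $2^a$ annihilates $X$, with $a\ge1$, then $2^{a+1}$ annihilates $D_2X$. Let $\psi$ be the composite $D_2X\to X\ot X\to D_2X$ of the transfer and the natural map. The sum formula for extended powers gives $0=D_2(2^a)=2^a+\binom{2^a}2\psi$. Multiply this by 2 and use $2^a\psi=0$.\end{proof}

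\section{The factors $W_k(d)$}\label{facsec}
Proposition \ref{period} expresses the factors with $d$ even in terms of $ko\wedge K_2$. In this section we determine those with $d$ odd.

Let $X=X^{(0)}\leftarrow X^{(1)}\leftarrow\cdots$ be the minimal Adams tower of a $ko$- or $ku$-module. For $ko$-modules, $X\ot ko^{(r)}$ is another Adams tower of $X$, which differs from the minimal one by trivial summands. If $X$ is $ko$ or $J$, the homotopy of $X^{(r)}/X^{(r')}$ is the part of the Adams chart of $X$ in filtrations $r$ through $r'-1$. This module is reduced if $r'-r\ge2$, since $h$ of it is then $hX^{(r)}\oplus h\Sigma X^{(r')}$. The chart of $J$ is obtained from that of $ko$ by moving it 4 to the left and 2 down, and deleting negative filtrations.

We use three known facts. Here $\Omega$ denotes the syzygy functor, so that $h(E^{(r)})$ is a suspension of $\Omega^{-r}\zt$. It has $Q_0$-homology in dimension 0 and $Q_1$-homology in dimension $2r$.
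\begin{itemize}
\item[(A)] A finite $B$-module with one-dimensional $Q_0$- and $Q_1$-homology is stably invertible. It is stably a suspension of some $\Omega^i\zt$ or, if $B=A_1$, of some $\Omega^ihJ$ (\cite{AP}).
\item[(B)] After $Q_1$-localization, and up to suspension, the $A_1$-modules $\Omega^i\zt$ and $\Omega^j\zt$ are stably isomorphic if and only if $i\equiv j$ mod 4. The modules $A_1/A_1\sq^2$ and $hJ$ become $\Omega\zt$ and $\Omega^2\zt$ (\cite{Br}).
\item[(C)] If $X$ is a $ko$-module with $\pi_*X$ finite, then $X^*\simeq\Sigma^{-6}IX$, where $I$ is Brown-Comenetz duality (\cite[Corollary 9.3]{MR}). Recall that $\pi_iIX$ is the Pontryagin dual of $\pi_{-i}X$.
\end{itemize}

\begin{lem}\label{form} Let $X$ be a $ko$-module with $\pi_*X$ finite, and let $\ell\ge2$. Suppose that $hX$ is stably isomorphic over $E_1$ to the middle term of an exact sequence
$$0\to\zt\to N_1\to h(\Sigma ku^{(\ell)})\to0.$$
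Then $X\sim J^\eps\ot ko/ko^{(\ell)}$ with $\eps=0$ or $1$.\end{lem}
\begin{proof} Let $c$ generate the $\zt$. It is not a $Q_1$-boundary, since $\ell\ge2$. So $N_1$ is reduced, and as an $E_1$-module $hX$ is the sum of $N_1$ and a free module. The only nonzero class of $N_1$ in degrees $\ge0$ is $c$. Hence a class of positive degree in $hX$ which is killed by $Q_0$ and $Q_1$ lies in the image of $Q_0Q_1=\sq^2\sq^2=\sq^3\sq^1$.

This applies to $\sq^2c$, so $\sq^2c=\sq^2\sq^2c'$ with $|c'|=-2$. It also applies to $\sq^3c'$, because $Q_1\sq^3c'=(\sq^2)^3c'=(\sq^2)^2c=0$. So $\sq^3c'=\sq^3\sq^1c''$, and after adding $\sq^1c''$ to $c'$ we have $\sq^3c'=0$. Now $c'$ defines an $A_1$-map $hJ\to hX$, and $c+\sq^2c'$ defines an $A_1$-map $\zt\to hX$. Regarded as stable $E_1$-maps from $\zt$, these two add up to $c$, and they lie in a group of order 2. So one of them equals $c$.

Replacing $X$ by $J\ot X$ if necessary, we may assume that $c$ is represented by an $A_1$-map $\zt\to hX$. By (A), its cokernel is stably $h(\Sigma J^{\eps'}\ot ko^{(\ell)})$ for some $\eps'\in\{0,1\}$. The ASS of $X$ therefore has nothing of positive filtration in dimension $-1$, and our map is induced by a map $ko\to X$.

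Let $Z$ be its fiber. Tensoring $Z$ with the dual of $J^{\eps'}\ot ko^{(\ell)}$ gives a module whose reduced part has a single cell. Hence $Z\sim J^{\eps'}\ot ko^{(\ell)}$. Since $\pi_*X$ is finite, $Z\to ko$ becomes an equivalence after tensoring with $KO$. As $KO\ot J\simeq\Sigma^4KO$, this forces $\eps'=0$.

The map $Z\to ko$ is zero on $h$, so it is null on the trivial summand of $Z$. The dual of $ko/ko^{(\ell)}$ has no homotopy above dimension $-6$, so $[ko^{(\ell)},ko]=\Z_{(2)}$, generated by the tower map. Our map is a unit multiple of the generator, again because it is a $KO$-equivalence. Thus $X\sim ko/ko^{(\ell)}$.\end{proof}

Let $\alpha(k)$ be the binary digit sum of $k$, and put $r(k)=2k-\alpha(k)$. Then $r(k)-r(k-1)=\nu(k)+1$.

\begin{thm}\label{odd} Let $d\ge3$ be odd and $k>0$ be even. Let $X=J$ if $d\equiv3$ and $k\equiv2$ mod $4$, and let $X=ko$ otherwise. Then
$$W_k(d)\simeq\Sigma^{k(d+3)-5}\,I\bigl(X^{(r(k-1))}/X^{(r(k))}\bigr).$$\end{thm}
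\begin{proof} By Proposition \ref{period} we may assume that $d\equiv1$ mod 4. Here $u=x$, $z=Q_0x$, $y=Q_1x$, and $t=Q_0Q_1x$. Let $P=\zt[y,z,u_0,u_1,\ldots]$ be the quotient of $hY(d)$ by $t$, and let $P_k$ be its part of weight $k$. Theorem \ref{Y} gives an exact sequence of $E_1$-modules
$$0\to tP_{k-1}\to hY_k(d)\to P_k\to0.$$
In $P$ the classes $y$ and $z$ are killed by $Q_0$ and $Q_1$, and by (\ref{nish})
$$Q_0u_0=z,\quad Q_0u_{i+1}=u_i^2,\qquad Q_1u_0=y,\quad Q_1u_1=z^2,\quad Q_1u_{i+2}=u_i^4.$$
For either differential, $P$ is the Koszul complex of a regular sequence in the ring $\zt[y,z,u_0^2,u_1^2,\ldots]$. So the $Q_0$-homology is $\zt[y]$, and the $Q_1$-homology is the exterior algebra on $z,u_0^2,u_1^2,\ldots$. The latter has one generator in each weight $2^i$, of degree $2^i(d-1)+2$.

Thus $P_k$ has one $Q_0$-homology class, in degree $k(d+3)$, and one $Q_1$-homology class, in degree $k(d+3)-2r(k)$. By (A), it is stably $h(\Sigma^{-k(d+3)}ku^{(r(k))})$. In the same way, $tP_{k-1}$ is stably $h(\Sigma^{-k(d+3)-1}ku^{(r(k-1))})$. So Lemma \ref{form} applies to $\Sigma^{k(d+3)+1}V_k(d)\ot(ko^{(r(k-1))})^*$, with $\ell=\nu(k)+1$. It yields
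\begin{equation}\label{V}V_k(d)\sim\Sigma^{-k(d+3)-1}J^\eps\ot\bigl(ko^{(r(k-1))}/ko^{(r(k))}\bigr).\end{equation}

It remains to show that $\eps=0$, and for this we work in $h\PP M_d'$. Each $u_i$ has degree $\equiv1$ mod 4. By (\ref{nish}), the class $w_i=\sq_1u_i+\sq_3\sq^1u_i$ satisfies $\sq^2w_i=0$ and $\sq^1w_i=u_i^2$. It defines a map from a suspension of $A_1/A_1\sq^2$ which sends the $Q_1$-homology class to $u_i^2$. Multiply these maps together according to the binary expansion $k=\sum2^{i+1}$. Omitting suspensions, we obtain $A_1$-maps
$$(A_1/A_1\sq^2)^{\ot\alpha(k)}\to hD_kM_d'\to hV_k(d)\to h(J^\eps\ot ko^{(r(k))}).$$
The second comes, by Lemma \ref{descent}(1), from the projection $(D_kM_d')_\C\to Y_k(d)$. The third is the connecting map in (\ref{V}), which is an isomorphism on $Q_1$-homology in even degrees. Since $\prod u_i^2$ is nonzero in the $Q_1$-homology of $P_k$, the composite is an isomorphism on $Q_1$-homology. By (B), $\alpha(k)\equiv2\eps-r(k)$ mod 4. As $k$ is even, $\eps=0$. The theorem follows from (\ref{V}) and (C).\end{proof}

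\begin{prop}\label{even} If $k=2^s$ with $s\ge1$, then $\pi_{4k}W_k(4)$ has an element of order $2k$.\end{prop}
\begin{proof} The iterated Pontryagin square $H^4(-;\zt)\to H^{4k}(-;\Z/2k)$ takes the reduction of an integral class to the reduction of its $k$th power. So it evaluates to 1 on the Spin manifold $HP^k\to K_4$, whose class in $\widetilde{ko}_{4k}(K_4)$ is therefore not annihilated by $k$. By Proposition \ref{exp}, a summand $W_\bk$ which is not annihilated by $k$ has every $k(x)$ divisible by $k$. The roots of $K_4$ other than $\iota_4$ have degree $\ge6$. So, by (\ref{bottom}), the only such summand with $\bk\ne0$ which can have homotopy in dimension $4k$ is $W_k(4)$.\end{proof}

For example, we can now list all the factors of weight 2. For even $d$, $hY_2(d)$ is the sum of $\langle y^2\rangle$, the free module on $yz$, and the module
$$\langle yt,\ yu,\ ut+yz,\ u_1+tz,\ u^2\rangle,$$
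which is dual to $h(\Sigma^{2d+1}ku^{(2)})$. So Lemma \ref{form} applies to $\Sigma^{-2d}W_2(d)$, and Propositions \ref{even} and \ref{period} determine $\eps$. The result is as follows.
$$\begin{array}{c|l|l}
d\bmod4&W_2(d)&\text{nonzero homotopy groups}\\ \hline
0&\Sigma^{2d}ko/ko^{(2)}&\pi_{2d}=\Z/4,\ \ \pi_{2d+1}=\zt\\
1&\Sigma^{2d+1}I(ko^{(1)}/ko^{(3)})&\pi_{2d-1}=\pi_{2d}=\zt,\ \ \pi_{2d+1}=\Z/4\\
2&\Sigma^{2d}J/J^{(2)}&\pi_{2d-2}=\pi_{2d}=\zt\\
3&\Sigma^{2d+1}I(J^{(1)}/J^{(3)})&\pi_{2d-3}=\zt,\ \ \pi_{2d+1}=\Z/4
\end{array}$$
Below dimension $8\lfloor n/2\rfloor-3$, the group $\widetilde{ko}_*(K_n)$ is the sum of $\pi_*\Phi_n$ and one row of this table for each root. The table agrees with earlier calculations. The homotopy of $W_2(2)$ is the summand $\mathcal A_1$ of \cite{D1}, and $W_2(3)$ gives the group $\Omega_7^{\mathrm{Spin}}(K_3)=\Z/4$ of \cite[Appendix C]{DMN}. The summand $W_2(10)$ of $ko\wedge K_3$ has a $d_2$ from filtration 0 in dimension 25, as recorded for $K_3$ in \cite[Section 2.1]{D2}.

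\section{Spin bordism}\label{spinsec}
Anderson, Brown, and Peterson (\cite{ABP}) split $M\mathrm{Spin}$ as a wedge of $ko$, connective covers of $ko$, and suspensions of $H$. Each summand $Z$ is a finite connective $ko$-module, and $Z\wedge K_n=Z\ot(ko\wedge K_n)$. Theorem \ref{main} therefore splits $M\mathrm{Spin}\wedge K_n$ into suspensions of $H$ and the spectra $Z\ot W_\bk$ with $\bk\ne0$, each of which has finite homotopy.

\begin{thm}\label{spin} Let $n\ge2$, $s\ge2$, and $m=2\lfloor n/2\rfloor$. The groups $\widetilde{ko}_i(K_n)$ and $\widetilde\Omega_i^{\mathrm{Spin}}(K_n)$ are annihilated by $2^s$ for $i<2^sm-3$. They contain an element of order $2^{s+1}$ for $i=2^sm$ if $n$ is even, and for some $i\le2^sm+2s+5$ if $n$ is odd.\end{thm}
\begin{proof} Let $k=2^s$. If $\bk\ne0$ and $W_\bk$ is not annihilated by $k$, then some $k(x)$ is at least $k$, by Proposition \ref{exp}. By (\ref{bottom}), $W_\bk$ then has no homotopy below dimension $km-3$, and neither does any $Z\ot W_\bk$. This proves the first claim.

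For the second we use the summand $W_k(n)$ belonging to the root $\iota_n$. If $n$ is even, then $W_k(n)\simeq\Sigma^{k(n-4)}W_k(4)$ by Proposition \ref{period}, since $k/2$ is even, and Proposition \ref{even} applies.

If $n$ is odd, Theorem \ref{odd} applies with $X=ko$ and $r(k-1)=2k-2-s$. Let $a=\lfloor r(k-1)/4\rfloor$. The generator of $\pi_{8a}ko$ has filtration $4a\le r(k-1)$, so
$$\pi_{8a}\bigl(ko^{(r(k-1))}/ko^{(r(k))}\bigr)=\Z/2^{s+1}.$$
The dual of this group is $\pi_iW_k(n)$, where $i=k(n+3)-5-8a\le km+2s+5$.\end{proof}

\end{document}
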